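\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short existence proof for the target Maxwellians of a BGK mixture model with velocity-dependent collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haack, Hauck, Klingenberg, Pirner and Warnecke that the weighted entropy minimization problems defining their multi-species BGK model have unique solutions, and that these are Maxwellians. One argument covers intra-species and inter-species collisions. The bound $e^x\ge x_+$ produces a candidate. A single application of monotone convergence then shows both that the candidate has finite energy and that it satisfies the conservation constraints. No differentiability lemma, implicit function theorem, duality theorem or case distinction is needed. The proof applies to every collision frequency allowed by the original statement, including those for which the dual function stays finite at a boundary point of its domain. \\ \\
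{\bf Keywords:} gas mixture, BGK approximation, velocity-dependent collision frequency, entropy minimization, exponential family
\end{abstract}

\section{Introduction}

This paper concerns the BGK model for gas mixtures introduced by Haack, Hauck, Klingenberg, Pirner and Warnecke \cite{HHKPW}. For two species with masses $m_1,m_2>0$ and phase space densities $f_k(x,v,t)\ge0$, where $x,v\in\R^3$, it reads
\begin{equation}\label{BGK}
\partial_t f_k+v\cdot\nabla_x f_k=\sum_{j=1}^2\nu_{kj}(M_{kj}-f_k),\qquad k=1,2.
\end{equation}
The collision frequencies $\nu_{kj}>0$ are measurable functions of $v$, and the targets are Maxwellians
\begin{equation}\label{form}
M_{kj}=\exp\big(m_k(\lambda_0^{kj}+\lambda_1^{kj}\cdot v+\lambda_2^{kj}|v|^2)\big),
\qquad \lambda_1^{12}=\lambda_1^{21},\quad \lambda_2^{12}=\lambda_2^{21}.
\end{equation}
Their parameters are to be found, at each $(x,t)$, from the conservation of mass, momentum and energy. With $b_k(v)=m_k(v,|v|^2)\in\R^4$, the conditions for \textit{intra-species} collisions are
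\begin{equation}\label{intra}
\int\nu_{kk}(M_{kk}-f_k)\,dv=0,\qquad \int\nu_{kk}b_k(M_{kk}-f_k)\,dv=0,
\end{equation}
and those for \textit{inter-species} collisions are
\begin{equation}\label{inter}
\begin{gathered}
\int\nu_{12}(M_{12}-f_1)\,dv=\int\nu_{21}(M_{21}-f_2)\,dv=0,\\
\int\nu_{12}b_1(M_{12}-f_1)\,dv+\int\nu_{21}b_2(M_{21}-f_2)\,dv=0.
\end{gathered}
\end{equation}

For frequencies that are constant in $v$, as in the classical model \cite{BGK}, these equations can be solved by hand. For velocity-dependent frequencies, which Struchtrup \cite{Struchtrup} considered for one species, solvability has to be proved. The main theorem of \cite{HHKPW} says that, under an integrability condition on the $\nu_{kj}$, the targets exist and are the unique minimizers of a weighted entropy, and that their parameters are the unique minimizers of a dual function.\footnote{This comprises Theorems 2.1, 2.2, 3.4, 3.8 and Corollaries 3.5, 3.9 of \cite{HHKPW}. All our references to that paper are to the arXiv version of January 2021.} The numerical schemes in \cite{HHKPW2} rest on this result.

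The proof in \cite{HHKPW} follows Junk \cite{Junk}. It shows that the dual function is twice Fr\'echet differentiable, minimizes it on every line by considering three cases, and passes to a global minimum with the implicit function theorem. These steps are then repeated for the mixture. A second approach is convex duality \cite{BL,HLT,Ambrozie}. It yields a dual optimizer, but on an unbounded velocity domain one must still prove that the constraints hold there. The shortest earlier route we know comes from statistics: for one species, the result follows from the theorem on mean values of steep exponential families \cite[Ch.~9]{BN}, \cite[Ch.~3]{Brown}. That route needs smoothness of the Laplace transform in the interior of its domain, a growth estimate for data interior to the convex support, and a criterion for infinite slope at the boundary. The last item cannot be replaced by blow-up of the dual function, which may fail under the hypothesis of \cite{HHKPW}; see Remark \ref{rem:boundary}.

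Here we prove the full theorem in two short steps, using only Fatou's lemma, monotone convergence and compactness in $\R^4$. Like the proofs above, ours minimizes a function of the multipliers, and its ingredients are classical. Minimizing the Laplace transform of centered moments is a device of Mead and Papanicolaou \cite{MP}. It is also used by Rogers \cite{Rogers} and by Ambrozie \cite[Prop.~5]{Ambrozie}, whose argument is the closest to our first step. One-sided difference quotients are standard in the study of steepness and of moment closures \cite{Brown,HLT}. Our contribution is an arrangement of these ideas in which the auxiliary results are no longer needed. First, we center each species at its \emph{own} weighted moments. Coercivity then follows species by species from $e^x\ge x_+$, so the mixture costs nothing extra and there is no analysis of rays or convex supports. Second, we take difference quotients only at the minimizer, without asking whether it is an interior point. One monotone limit then does the work of the smoothness lemma, the boundary analysis and the first-order condition.

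The paper is arranged as follows. Section \ref{sec2} sets up the minimization problems and reduces them to finding Maxwellians that satisfy the constraints. Section \ref{sec3} constructs these Maxwellians. Section \ref{sec4} recalls how conservation and the H-Theorem follow, and Section \ref{sec5} treats $N$ species.

\section{The variational structure of the target functions}
\label{sec2}

\subsection{A common form for both types of collision}

Fix $(x,t)$ and a type of collision, and let $K$ be the set of species taking part. For intra-species collisions, $K=\{k\}$ and we write $\nu_k=\nu_{kk}$. For inter-species collisions, $K=\{1,2\}$ and we write $\nu_1=\nu_{12}$, $\nu_2=\nu_{21}$. In this section and the next, $k$ runs over $K$. Integrals are over $\R^3$, and functions that agree almost everywhere are identified. Let
\[
D_k=\Big\{g\ge0 ~\Big|~ 0<\int\nu_k(1+|v|^2)\,g\,dv<\infty\Big\}.
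\]
Given $f_k\in D_k$, let $\chi$ be the set of tuples $g=(g_k)_{k\in K}$ with $g_k\in D_k$ and
\begin{equation}\label{constraints}
\int\nu_k(g_k-f_k)\,dv=0\quad\text{for each }k,\qquad
\sum_k\int\nu_kb_k(g_k-f_k)\,dv=0.
\end{equation}
Depending on $K$, this is \eqref{intra} or \eqref{inter}. For $\lambda=((\lambda_0^k)_{k\in K},\lambda_1,\lambda_2)\in\R^{|K|+4}$ put
\[
p_k^\lambda(v)=m_k(\lambda_0^k+\lambda_1\cdot v+\lambda_2|v|^2).
\]
Taking linear combinations in \eqref{constraints} gives
\begin{equation}\label{weak}
\sum_k\int\nu_k\,p_k^\lambda\,(g_k-f_k)\,dv=0\qquad\text{for all }g\in\chi\text{ and all }\lambda.
\end{equation}
With $h(y)=y\ln y-y$ and $h(0)=0$, the weighted entropy and the dual function are
\begin{equation}\label{Ez}
E(g)=\sum_k\int\nu_kh(g_k)\,dv,\qquad
z(\lambda)=\sum_k\int\nu_k\big(\exp(p_k^\lambda)-p_k^\lambda f_k\big)\,dv .
\end{equation}
Both may take the value $+\infty$.

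\subsection{Maxwellians that satisfy the constraints are optimal}

The following is the usual weak duality argument. Its first conclusion corresponds to Theorems 2.1 and 2.2 of \cite{HHKPW}.

\begin{thm}\label{thm:opt}
Suppose that $M=(\exp(p_k^{\lambda^*}))_{k\in K}$ belongs to $\chi$ for some $\lambda^*$. Then $M$ is the only minimizer of $E$ on $\chi$, and $\lambda^*$ is the only minimizer of $z$ on $\R^{|K|+4}$. In particular, there is at most one such $\lambda^*$.
\end{thm}

\begin{proof}
For $y\ge0$ and $p\in\R$ we have $h(y)+e^p-py\ge0$, with equality exactly when $y=e^p$. Let $g\in\chi$. The choice $p=p_k^{\lambda^*}$ bounds $\nu_kh(g_k)$ below by an integrable function, so $E(g)\in(-\infty,\infty]$ is well defined. By \eqref{weak}, for every $\lambda$,
\[
E(g)+z(\lambda)=\sum_k\int\nu_k\big(h(g_k)+\exp(p_k^\lambda)-p_k^\lambda g_k\big)\,dv\ge0,
\]
with equality exactly when $g_k=\exp(p_k^\lambda)$ for all $k$. Thus $E(M)=-z(\lambda^*)$ is finite. Setting $\lambda=\lambda^*$ gives the first claim. Setting $g=M$ gives the second, because the polynomials $p_k^\lambda$ determine $\lambda$.
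\end{proof}

\section{Existence and uniqueness of the targets}
\label{sec3}

Our hypothesis is Assumption 3.1 of \cite{HHKPW}, written without the constant factor $e^{m_k\lambda_0}$. Let $\Theta=\R^3\times(-\infty,0)$.

\begin{ass}\label{ass}
For all $k$ and $j$ we have $\nu_{kj}>0$ and, for $\theta\in\R^4$,
\[
\int\nu_{kj}(1+|v|^2)\,e^{\theta\cdot b_k}\,dv<\infty\quad\Longleftrightarrow\quad\theta\in\Theta .
\]
\end{ass}

\subsection{Construction of the targets}

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold, and let $f_k\in D_k$ for $k\in K$. Then there is exactly one $\lambda^*$ for which $M=(\exp(p_k^{\lambda^*}))_{k\in K}$ belongs to $\chi$. It satisfies $\lambda_2^*<0$ and is the unique minimizer of $z$, and $M$ is the unique minimizer of $E$ on $\chi$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:opt}, it suffices to find one such $\lambda^*$ with $\lambda_2^*<0$. Set
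\[
n_k=\int\nu_kf_k\,dv>0,\qquad c_k=b_k-\frac1{n_k}\int\nu_kb_kf_k\,dv,
\]
and for $\theta\in\R^4$ define
\[
Z_k(\theta)=\int\nu_k\,e^{\theta\cdot c_k}\,dv\in(0,\infty],\qquad
F(\theta)=\sum_kn_k\ln Z_k(\theta).
\]
These functions are finite on $\Theta$, and they are lower semicontinuous on $\R^4$ by Fatou's lemma.

\medskip\noindent{\bf Step 1: $F$ has a minimizer.}
For $\theta\neq0$, the polynomial $\theta\cdot c_k$ is nonconstant, hence nonzero almost everywhere, and its integral against $\nu_kf_k$ vanishes. It is therefore positive on a set of positive measure. So, with $x_+=\max(x,0)$, the function $\theta\mapsto\int\nu_k(\theta\cdot c_k)_+\,dv$ is positive on the unit sphere. Being lower semicontinuous (Fatou again), it is bounded below there by some $\kappa_k>0$. By $e^x\ge x_+$ and homogeneity,
\[
Z_k(\theta)\ge\int\nu_k(\theta\cdot c_k)_+\,dv\ge\kappa_k|\theta| .
\]
Hence $F(\theta)\to\infty$ as $|\theta|\to\infty$, and $F$ attains a finite minimum at some $\theta^*\in\R^4$. Define
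\[
M_k=\frac{n_k}{Z_k(\theta^*)}\,e^{\theta^*\cdot c_k}.
\]
Then $M_k=\exp(p_k^{\lambda^*})$ for a $\lambda^*$ with $(\lambda_1^*,\lambda_2^*)=\theta^*$. Also $\int\nu_kM_k\,dv=n_k$, which is the first constraint in \eqref{constraints}.

\medskip\noindent{\bf Step 2: $M$ belongs to $\chi$.}
Let $\xi\in\Theta-\theta^*$ and $0<s\le1$. Minimality and $\ln y\le y-1$ give
\[
0\le\frac1s\sum_kn_k\ln\frac{Z_k(\theta^*+s\xi)}{Z_k(\theta^*)}
\le\sum_k\int\nu_kM_k\,\frac{e^{s\,\xi\cdot c_k}-1}{s}\,dv .
\]
The integrands are integrable at $s=1$, since $\theta^*+\xi\in\Theta$. By convexity of the exponential, they decrease to $\nu_kM_k\,\xi\cdot c_k$ as $s\downarrow0$. Monotone convergence yields
\begin{equation}\label{key}
0\le\sum_k\int\nu_kM_k\;\xi\cdot c_k\,dv\qquad\text{for all }\xi\in\Theta-\theta^*,
\end{equation}
where each integral lies in $[-\infty,\infty)$. As the sum is nonnegative, each integral is finite.

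The nonempty open set $\Theta-\theta^*$ spans $\R^4$, so every component of $\nu_kM_kc_k$ is integrable. Thus $M_k\in D_k$, and Assumption \ref{ass} gives $\theta^*\in\Theta$, that is, $\lambda_2^*<0$. But then $\Theta-\theta^*$ is a neighborhood of $0$, so \eqref{key} holds for both $\xi$ and $-\xi$ whenever $\xi$ is small. Therefore
\[
0=\sum_k\int\nu_kM_kc_k\,dv=\sum_k\int\nu_kb_k(M_k-f_k)\,dv,
\]
where the last equality uses $\int\nu_kM_k\,dv=n_k$. This is the second constraint in \eqref{constraints}.
\end{proof}

\subsection{Intra-species and inter-species collisions}

The choices $K=\{k\}$ and $K=\{1,2\}$ in Theorem \ref{thm:main} give the two halves of the result of \cite{HHKPW}.

\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold and let $f_1,f_2\ge0$.
\begin{enumerate}
\item[(i)] If $0<\int\nu_{kk}(1+|v|^2)f_k\,dv<\infty$, then exactly one $\lambda^{kk}$ makes the function $M_{kk}$ in \eqref{form} satisfy \eqref{intra}.
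\item[(ii)] If $0<\int\nu_{kj}(1+|v|^2)f_k\,dv<\infty$ for $(k,j)=(1,2)$ and $(2,1)$, then exactly one pair $(\lambda^{12},\lambda^{21})$ as in \eqref{form} makes $(M_{12},M_{21})$ satisfy \eqref{inter}.
\end{enumerate}
In each case the coefficient of $|v|^2$ is negative, the targets uniquely minimize the weighted entropy under the constraints, and their parameters uniquely minimize the dual function.
\end{corollary}

\begin{rem}
The dual functions printed in \cite{HHKPW} carry a factor $m_k$ in front of the exponential in \eqref{Ez}. They equal our $z$ for the data $(m_k\nu_k,\,f_k/m_k)$, which satisfy the same hypotheses. So Theorems 3.4 and 3.8 of \cite{HHKPW} also follow in that normalization.
\end{rem}

\begin{rem}\label{rem:boundary}
The proofs of Lemmas 3.3 and 3.7 in \cite{HHKPW} use that $\int\nu_{kj}e^{\theta\cdot b_k}dv=\infty$ for $\theta\in\partial\Theta$. Assumption \ref{ass} guarantees this only with the extra weight $1+|v|^2$. For example, $\nu_{kj}=(1+|v|^2)^{-2}$ satisfies the assumption, since $(1+|v|^2)^{-1}$ is not integrable over any half-space. Yet $\int\nu_{kj}\,dv<\infty$, so $z$ stays bounded as $\lambda_2\uparrow0$ with the other multipliers equal to zero. Such frequencies are allowed by the statement in \cite{HHKPW} but are not reached by the argument given there. Step 2 covers them with no additional work.
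\end{rem}

\begin{rem}
Apart from the sign of $\lambda_2^*$, the proof of Theorem \ref{thm:main} does not use that $\Theta$ is a half-space. It applies word for word whenever the set $\{\theta\in\R^4 \mid e^{\theta\cdot b_k}\in D_k\text{ for all }k\in K\}$ is nonempty and open, with this set in place of $\Theta$.
\end{rem}

\section{Consistency of the model}
\label{sec4}

For completeness we derive the structural properties of \eqref{BGK}; the reasoning is that of \cite[Section 4]{HHKPW}. Let Assumption \ref{ass} hold, let $f_k>0$ with $\nu_{kj}(1+|v|^2)f_k\in L^1(\R^3)$ for all $k,j$, and let $M_{kj}$ be the targets from Corollary \ref{cor}.

\subsection{Conservation}

Write $Q_k$ for the right-hand side of \eqref{BGK}. Adding \eqref{intra} and \eqref{inter} gives
\[
\int Q_1\,dv=\int Q_2\,dv=0,\qquad\int(b_1Q_1+b_2Q_2)\,dv=0 .
\]
So collisions conserve the mass of each species, the total momentum and the total energy.

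\subsection{Entropy dissipation and equilibria}

\begin{thm}\label{thm:H}
The quantity $S=\sum_{k,j}\int\nu_{kj}(M_{kj}-f_k)\ln f_k\,dv$ lies in $[-\infty,0]$. It vanishes exactly when the $f_k$ are Maxwellians with a common mean velocity and a common temperature.
\end{thm}

\begin{proof}
Applying \eqref{weak} to each type of collision gives $\sum_{k,j}\int\nu_{kj}(M_{kj}-f_k)\ln M_{kj}\,dv=0$, with absolutely convergent integrals. Hence
\[
S=-\sum_{k,j}\int\nu_{kj}(M_{kj}-f_k)(\ln M_{kj}-\ln f_k)\,dv\le0,
\]
with equality exactly when $f_k=M_{kj}$ for all $k,j$. In that case \eqref{form} shows that $f_1=M_{12}$ and $f_2=M_{21}$ both have mean velocity $-\lambda_1^{12}/(2\lambda_2^{12})$ and temperature $-1/(2\lambda_2^{12})$. Conversely, if $f_k=C_k\exp(-m_k|v-u|^2/(2T))$ for $k=1,2$, then the choice $M_{kj}=f_k$ satisfies \eqref{form}--\eqref{inter}. By uniqueness these are the targets, so $S=0$.
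\end{proof}

For solutions regular enough that \eqref{BGK} may be multiplied by $\ln f_k$ and integrated in $v$, this gives the H-Theorem
\[
\partial_t\sum_k\int h(f_k)\,dv+\nabla_x\cdot\sum_k\int v\,h(f_k)\,dv=S\le0 .
\]

\section{The case of \textit{N} species}
\label{sec5}

For $N$ species with binary collisions, $k$ and $j$ in \eqref{BGK} run from $1$ to $N$. Theorem \ref{thm:main} with $K=\{k\}$ provides $M_{kk}$. With $K=\{k,j\}$ and the frequencies $\nu_{kj},\nu_{jk}$, it provides $(M_{kj},M_{jk})$. The identities of Section \ref{sec4} are sums over these sets $K$, so they remain valid. If $S=0$, every pair of species consists of Maxwellians with the same mean velocity and temperature, so Theorem \ref{thm:H} also holds as stated.

\section*{Conclusion}

The targets of the velocity-dependent BGK model of \cite{HHKPW} can be obtained by minimizing $\sum_kn_k\ln Z_k$, a function of four variables for either type of collision. Centering each species at its own weighted moments makes this function coercive. The single inequality \eqref{key} then gives finite energy, positive temperature and conservation of momentum and energy. Uniqueness, minimality of the entropy and the H-Theorem follow from pointwise inequalities.

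\end{document}
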